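\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem*{notation*}{Notation}
\newtheorem*{observation*}{Observation}
\newtheorem*{TQT*}{Theorem (Timmesfeld, Smith)}
\newtheorem*{SBT*}{Theorem (Steinberg, Borel--Tits)}
\newtheorem*{theoremone*}{Theorem \ref{t:identity}}
\newtheorem*{theoremtwo*}{Theorem \ref{t:classification}}
\theoremstyle{remark}
\newtheorem{step}{Claim}
\newtheorem*{localnotation*}{Notation}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newenvironment{proofclaim}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
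\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nat}{Nat}

\title{Twisted Tensor Products among Abstract Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{flushright}
\em Est modus in rebus, sunt certi denique fines.
\end{flushright}
\bigskip

\begin{quote}
\textbf{Abstract.} Let $\bG$ be an isotropic simple algebraic group over an infinite field $\K$, and $G = \bG(\K)^+$. We classify the simple $\Z[G]$-modules of finite unipotence length, with no restriction on the length, the field, the characteristic or the rank. Each one is finite-dimensional over the centre of its endomorphism ring, and is a form of a tensor product of rational representations twisted by field embeddings. Thus the tensor product theorem of Steinberg and Borel--Tits needs neither scalars nor a dimension. In positive characteristic it also holds for representations over division rings.
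\end{quote}
\bigskip

Let $\K$ be an infinite field and $\bG$ an isotropic, absolutely almost simple, simply connected $\K$-group. Let $U$ be the group of $\K$-points of the unipotent radical of a minimal parabolic $\K$-subgroup, and let $G = \bG(\K)^+$ be the group generated by the conjugates of $U$. For instance $G$ may be $\SL_2(\K)$, or any simply connected Chevalley group. (When $\bG$ is not simply connected, $\bG(\K)^+$ is a quotient of such a $G$, so nothing is lost.)

Suppose that $G$ acts on an abelian group $V$. Does the action come from algebraic geometry? No scalars are given on $V$, so one cannot ask for finite dimension. One can ask for \emph{finite length}: $V$ has length at most $n$ if
\[(u_1 - 1)\cdots(u_n - 1) = 0 \quad \text{in } \End V, \quad \text{for all } u_1, \dots, u_n \in U.\]
Deloro \cite{TV-I} posed the problem of comparing the abstract modules of finite length with the linear ones, and pursued it for $\SL_2$ in \cite{Sym}. This article solves the problem for simple modules.

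The prototype is the case of $\SL_2$ in length $2$.

\begin{TQT*}[{\cite[I, Theorem 3.4]{Timmesfeld}, \cite{Smith}}]
Up to isomorphism, the only simple $\Z[\SL_2(\K)]$-module of length $2$ is the natural module $\Nat = \K^2$.
\end{TQT*}

In greater length the known results are partial. Deloro \cite{Sym} treats $\Q[\SL_2(\Q)]$-modules of length at most $5$ and asks what happens beyond. Over a field with enough roots, he recognises sums of copies of one symmetric power, provided that their restriction to the prime field has already been identified. He deduces a theorem in length $3$, for quadratically closed fields and under an assumption on centralisers. Gr\"uninger \cite{Gruninger} studies length $3$ for abstract rank one groups, with the aim of identifying the group.

At the other extreme the answer is classical, once $V$ is \emph{assumed} to be a finite-dimensional vector space. Fix an algebraically closed field $\Omega$ of the same characteristic $p \geq 0$ as $\K$, with $|\Omega| > |\K|$. An embedding $\sigma \colon \K \to \Omega$ gives an $\Omega$-group $\bG^\sigma$ and a homomorphism $G \to \bG^\sigma(\Omega)$. Through it, a rational representation $L$ of $\bG^\sigma$ becomes an $\Omega[G]$-module $L^\sigma$. A \emph{twisted tensor product} is a module
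\[L = L_1^{\sigma_1} \otimes_\Omega \dots \otimes_\Omega L_r^{\sigma_r},\]
where the $\sigma_i$ are distinct and $L_i$ is a non-trivial irreducible rational representation of $\bG^{\sigma_i}$, with $p$-restricted highest weight if $p > 0$. The case $r = 0$ is the trivial module.

\begin{SBT*}[{\cite{Steinberg}, \cite[Th\'eor\`eme 10.3]{BT73}}]
Every finite-dimensional simple $\Omega[G]$-module is a twisted tensor product.
\end{SBT*}

(Borel and Tits deal with projective representations. Their statement lifts because $\bG$ is simply connected and $G$ is perfect, and Steinberg's theorem puts the factors in restricted form.)

Later results of this type keep some notion of dimension. Djament, Touz\'e and Vespa \cite{DTV} treat finite-dimensional polynomial representations of $\SL_m$ over commutative rings, and Borovik \cite{Borovik} linearises irreducible modules of finite Morley rank. Our first result is that finite length produces a dimension by itself.

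Let $\ell$ be the absolute rank of $\bG$, and $d$ the largest dimension of a fundamental representation of the complex group of the same type. Put $N = N(n) = d^{\,\ell(n-1)}$. Let $s_m = \sum_\pi \operatorname{sgn}(\pi)\, x_{\pi(1)} \cdots x_{\pi(m)}$ be the standard polynomial.

\begin{theoremone*}
Let $k$ be a field, $V$ a $k[G]$-module of length at most $n$, and $A$ the image of $k[G]$ in $\End V$. Then the values of $s_{2N}$ on $A$ generate a nil ideal of $A$.

If $V$ is simple, then $A$ is a central simple algebra of degree at most $N$ over a field $F$, and $V$ is finite-dimensional over $F$.
\end{theoremone*}

Our second result is the classification.

\begin{theoremtwo*}
Let $V$ be a non-trivial simple $\Z[G]$-module of finite length, and $F$ the centre of $\End_G V$. Then $V$ is finite-dimensional over $F$, and $F$ embeds into $\Omega$. For any such embedding, $\Omega \otimes_F V$ is a direct sum of copies of one twisted tensor product $L$.

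The map $V \mapsto L$ is a bijection between:
\begin{itemize}
\item isomorphism classes of non-trivial simple $\Z[G]$-modules of finite length;
\item $\Aut(\Omega)$-orbits of isomorphism classes of twisted tensor products with $r \geq 1$, such that the subring of $\Omega$ generated by $\sigma_1(\K), \dots, \sigma_r(\K)$ is a field.
\end{itemize}
\end{theoremtwo*}

The last condition is automatic when $\K$ is algebraic over its prime field. It fails for two embeddings of $\Q(t)$ which send $t$ to algebraically independent elements. Some assumption on $V$ is needed in both theorems, as the Steinberg module of $\SL_2(\K)$ is simple and infinite-dimensional over any field of coefficients \cite{PS}.

For $\SL_2(\K)$, Theorem \ref{t:classification} lists the simple modules of every length, and tells which ones are $\K$-vector spaces (Corollary \ref{c:split} and the remark after it). Theorem \ref{t:identity} also extends the Borel--Tits theorem to representations over division rings (Corollary \ref{c:skew}).

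Theorem \ref{t:identity} is proved in \S\ref{S:backbone}, first over finitely generated fields. There, a split torus acts by scalars at both ends of a simple module, and this confines $U$ to a finite-dimensional algebra. Bounded generation of algebraic groups then confines the whole of $G$. The length bounds the resulting dimension independently of the field, so the conclusion can be written as a polynomial identity and carried to arbitrary $\K$. Theorem \ref{t:classification} is deduced in \S\ref{S:limbs}.

Some ingredients have known ancestors. Lemma \ref{l:top} is an abstract version of Smith's theorem on fixed points of unipotent radicals \cite{SmithPar}. Lemma \ref{l:integral} uses a standard device from the approximation theorem for valuations; it plays the part which the factorisation of multiplicative polynomial maps plays in \cite{DTV}. Gaifullin \cite{Gaifullin} has used bounded generation to control unipotent modules over groups of finite width.

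We do not classify the modules which are not simple. Two questions remain.
\begin{itemize}
\item Does the ring $A$ of Theorem \ref{t:identity} always satisfy a polynomial identity, without factoring out a nil ideal?
\item Which commutative rings can replace $\K$ in higher rank? In rank one, $\Z$ cannot. As noted in \cite{Sym}, the group algebra over $\F_7$ of the triangle group $(2,3,7)$ is an $\SL_2(\Z)$-module of length $7$. It contains the group algebra of a non-abelian free group, which is a domain with no polynomial identity.
\end{itemize}

\section{Finite Backbone}\label{S:backbone}

This section proves Theorem \ref{t:identity}. The heart of the matter is \S\ref{s:fg}.

\subsection{Notations and Facts}

\begin{notation*}
Let $\K_1$ be the prime field of $\K$. Let $\bS$ be a maximal $\K$-split torus of $\bG$ and $\bZ$ its centraliser. Let $\bZ\bU^+$ and $\bZ\bU^-$ be opposite minimal parabolic $\K$-subgroups. Put $U^\pm = \bU^\pm(\K)$, $U = U^+$, and $M = G \cap \bZ(\K)$.
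\end{notation*}

We use the following structure theory; see \cite{BT65}, \cite[\S6]{BT73}, \cite[\S21]{Borel} and \cite{Tits}.

\begin{fact}\label{f:structure}\
\begin{enumerate}
\item $G$ is perfect. It is generated by $U^+$ and $U^-$, which are conjugate in $G$.
\item Multiplication $\bU^+ \times \bZ \times \bU^- \to \bG$ is an open immersion, and each $\bU^\pm$ is $\K$-isomorphic to an affine space.
\item Every element of $G$ is a product $uwu'$, where $u, u' \in U$ and $w \in G$ normalises $\bS$. For such $w$ there are only finitely many groups $wUw^{-1}$.
\item There is a cocharacter $\lambda$ of $\bS$, positive on the roots of $\bS$ in $\bU^+$, with $\lambda(\K^\times) \leq M$.
\item $U$ has a finite central series $U = U_1 \geq U_2 \geq \dots$ in which $U_a/U_{a+1}$ is a finite-dimensional $\K$-vector space, where $\lambda(t)$ acts as the scalar $t^a$.
\end{enumerate}
\end{fact}

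For (4), take the sum of the positive coroots in the split subgroup given by \cite[Th\'eor\`eme 7.2]{BT65}. The series in (5) is the filtration by $\lambda$-weights.

\begin{notation*}
Let $T = \K^\times$. It acts on $G$-modules through $\lambda$, and $\lambda(T)$ is central in $M$. We write $t * x$ for the action of $t \in T$ by conjugation.
\end{notation*}

We also need some ring theory; see \cite[\S4]{Lam} and \cite[Chapter 1]{Rowen}.

\begin{fact}\label{f:rings}\
\begin{enumerate}
\item \emph{(Amitsur)} Let $R$ be an $\Omega$-algebra of dimension $< |\Omega|$. Then its Jacobson radical is nil, and its simple modules have endomorphism ring $\Omega$.
\item \emph{(Amitsur--Levitzki)} $M_m(\Omega)$ satisfies $s_{2N} = 0$ when $m \leq N$.
\item \emph{(Kaplansky)} A primitive ring satisfying $s_{2N} = 0$ is central simple of degree at most $N$ over its centre.
\item \emph{(Posner, Rowen)} A prime ring with a polynomial identity becomes a central simple algebra when its non-zero central elements are inverted.
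\end{enumerate}
\end{fact}

\begin{observation*}
Let $k$ be a field of characteristic $q \neq p$. Then $G$ acts trivially on every $k[G]$-module of finite length.
\end{observation*}
\begin{proof}
If $q > 0$, then $U$ acts with exponent dividing a power of $q$, and $U$ is $q$-divisible. If $q = 0$, then $U$ has finite exponent, and a unipotent operator of finite order is trivial. In both cases $U$ acts trivially, and its conjugates generate $G$.
\end{proof}

A simple $\Z[G]$-module is a vector space over some prime field. So if it is non-trivial and of finite length, it is a $\K_1$-vector space.

\subsection{Two Lemmas}

\begin{lemma}\label{l:integral}
Let $\tau_1, \dots, \tau_j$ be embeddings of $\K$ into a field $E$, and $a_1, \dots, a_j$ positive integers. Let $R$ be a subring of $E$ containing $\K_1$ and all the products $\prod_i \tau_i(t)^{a_i}$, $t \in \K$. Then every $\tau_i(\K)$ is integral over $R$.
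\end{lemma}
\begin{proof}
Let $v$ be a Krull valuation of $E$ which is non-negative on $R$. We must show that each $v_i = v \circ \tau_i$ is non-negative on $\K$. The $v_i$ are trivial on $\K_1$, and $\sum_i a_i v_i(t) \geq 0$ for all $t \in \K^\times$.

Suppose that some $v_i(x)$ is negative. Consider the indices $i$ such that $v_i(x) \geq 0$ and the residue of $x$ at $v_i$ is algebraic over $\K_1$. Let $g \in \K_1[X]$ be the product of the minimal polynomials of these residues, and let $y = 1 + x g(x)$.

If $v_i(x) < 0$, then $v_i(y) < 0$. If $v_i(x) \geq 0$, then the residue of $y$ is either $1$ or transcendental, so $v_i(y) = 0$. Hence $\sum_i a_i v_i(y) < 0$, a contradiction.
\end{proof}

\begin{lemma}\label{l:top}
Let $k$ be a commutative ring and $V$ a simple $k[G]$-module of finite length. Then $W = C_V(U^-)$ is a simple $k[M]$-module, and
\[V = k[U^+]\, W = W \oplus [U^+, V].\]
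The same holds with the signs exchanged.
\end{lemma}
\begin{proof}
By finite length, $W \neq 0$ and $[U^+, V] \neq V$. Let $W'$ be a non-zero $k[M]$-submodule of $W$, and let $V' = k[U^+]\, W'$. We show that $V'$ is $U^-$-invariant.

Fix $u \in U^+$ and $w \in W'$, and define $f \colon U^- \to V/V'$ by $f(y) = yuw + V'$. The set $O = \{y \in \bU^- : yu \in \bU^+\bZ\bU^-\}$ is open and contains $1$. For $y \in O(\K)$, write $yu = u'my'$ with $u' \in U^+$, $m \in \bZ(\K)$ and $y' \in U^-$. Then $m \in M$, so $yuw = u'mw \in V'$. Thus $f$ vanishes on $O(\K)$.

Now $U^-$ acts on functions by right translation, and a power of its augmentation ideal kills $f$. If $f \neq 0$, some finite combination of translates of $f$ is therefore non-zero and $U^-$-invariant, that is, a non-zero constant. But this combination vanishes at the $\K$-points of a finite intersection of translates of $O$. Such points exist, as $\bU^-$ is an affine space and $\K$ is infinite. So $f = 0$.

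Hence $V'$ is $G$-invariant, and $V = V' = W' + [U^+, V]$. Taking $W' = W \cap [U^+, V]$ would give $V = [U^+, V]$, so this intersection is zero. It follows that $V = W \oplus [U^+, V]$, and that $W' = W$ for every $W'$.
\end{proof}

\subsection{Finitely Generated Fields}\label{s:fg}

\begin{proposition}\label{p:fg}
Suppose that the infinite field $\K$ is finitely generated. Then every simple $\Omega[G]$-module of finite length is finite-dimensional.
\end{proposition}

\begin{proof}[The proof of Proposition \ref{p:fg} starts here]
Let $V$ be a simple $\Omega[G]$-module of length at most $n$.

\begin{localnotation*}
For a tuple $a = (a_1, \dots, a_j)$ of positive integers, with $j \geq 0$, let
\[B_a = \Omega \otimes_{\K_1} \K \otimes_{\K_1} \dots \otimes_{\K_1} \K \qquad (j \text{ copies of } \K).\]
Let $t \in T$ act on $B_a$ as multiplication by $\theta(t) = 1 \otimes t^{a_1} \otimes \dots \otimes t^{a_j}$. Call an $\Omega[T]$-module \emph{thin} if it has a finite series each factor of which is a quotient of some $B_a$.
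\end{localnotation*}

Quotients and extensions of thin modules are thin. So are tensor products over $\Omega$ with the diagonal action, since $B_a \otimes_\Omega B_{a'} = B_{(a, a')}$.

\begin{step}\label{st:thin}
Let $X$ be thin and let $\fb$ be an ideal of finite codimension in $\Omega[T]$. Then $X/\fb X$ is finite-dimensional.
\end{step}
\begin{proofclaim}
The functor $X \otimes_{\Omega[T]} Y$ is right exact in both variables. So we may assume that $X = B_a$ and that $\Omega[T]/\fb$ has dimension $1$, given by a character $\chi \colon T \to \Omega^\times$. Then $X/\fb X$ is the ring
\[\overline{B} = B_a/\big(\theta(t) - \chi(t) : t \in T\big).\]
It is Noetherian: as $\K$ is finitely generated, $B_a$ is a localisation of an $\Omega$-algebra of finite type.

Let $\mathfrak{p}$ be a prime ideal of $\overline{B}$. The domain $\overline{B}/\mathfrak{p}$ is generated over $\Omega$ by the images of $j$ embeddings $\tau_i$ of $\K$, and $\prod_i \tau_i(t)^{a_i} = \chi(t) \in \Omega$ for all $t \in T$. By Lemma \ref{l:integral}, $\overline{B}/\mathfrak{p} = \Omega$. So $\overline{B}$ is Artinian with all residue fields equal to $\Omega$, and is finite-dimensional.
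\end{proofclaim}

\begin{localnotation*}
Let $I$ be the augmentation ideal of $\Omega[U]$, and $R = \Omega[U]/I^n$. The ring $R$ acts on $V$, and $T$ acts on $R$ by conjugation.
\end{localnotation*}

\begin{step}\label{st:R}
$R$ is thin.
\end{step}
\begin{proofclaim}
One has $I/I^2 \simeq \Omega \otimes_\Z U/[U, U]$. By Fact \ref{f:structure}(5) it has a finite series whose factors are quotients of the modules $\Omega \otimes_\Z U_a/U_{a+1}$, and each of these is a finite sum of copies of $B_{(a)}$. So $I/I^2$ is thin. Finally, $I^j/I^{j+1}$ is a quotient of $(I/I^2)^{\otimes j}$.
\end{proofclaim}

\begin{localnotation*}
Let $A$, $A_+$, $A_-$ be the images of $\Omega[G]$, $\Omega[U^+]$, $\Omega[U^-]$ in $\End V$. We use the same names for elements of $G$ and for their images in $A$.
\end{localnotation*}

\begin{step}\label{st:AU}
$A_+$ and $A_-$ are finite-dimensional.
\end{step}
\begin{proofclaim}
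They are conjugate, so we deal with $A_+$. Let $W = C_V(U^-)$ and $Q = V/[U^-, V]$. By Lemma \ref{l:top}, $W$ and $Q \simeq C_V(U^+)$ are simple $\Omega[M]$-modules. By Fact \ref{f:rings}(1), $T$ acts on them by characters $\chi_W$ and $\chi_Q$. Define
\[\Phi \colon R \otimes R \otimes R \to \Hom(W, Q), \qquad \Phi(b \otimes a \otimes c)(w) = bac \cdot w + [U^-, V].\]
For the diagonal action of $T$ one has $\Phi(t * z) = \chi(t)\Phi(z)$, where $\chi = \chi_Q \chi_W^{-1}$. So $\Phi$ factors through the largest quotient $Y$ of $R^{\otimes 3}$ on which $T$ acts diagonally by $\chi$. By Claims \ref{st:thin} and \ref{st:R}, $Y$ is finite-dimensional.

Now let $T$ act on the \emph{middle} factor of $R^{\otimes 3}$ only. This action commutes with the diagonal one, so it passes to $Y$. Let $\fb$ be the annihilator of $Y$ in $\Omega[T]$ for this second action. It has finite codimension, and $\Phi$ vanishes on $R \otimes (\fb * R) \otimes R$.

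Take $a \in \fb * R$, $c \in R$ and $w \in W$. Then the $U^+$-module $R \cdot acw$ is contained in $[U^-, V]$. If it were non-zero it would meet $C_V(U^+)$ non-trivially, whereas $C_V(U^+) \cap [U^-, V] = 0$ by Lemma \ref{l:top}. So $acw = 0$. Since $V = R \cdot W$, the element $a$ kills $V$.

Thus $A_+$ is a linear quotient of $R/(\fb * R)$, which is finite-dimensional by Claims \ref{st:thin} and \ref{st:R}.
\end{proofclaim}

\begin{localnotation*}
Write $A_\pm = \Omega \oplus J_\pm$, where $J_\pm$ is the image of the augmentation ideal. It is nilpotent, so $1 + J_\pm$ is a unipotent algebraic group over $\Omega$. Let $H_\pm$ be the Zariski closure in $1 + J_\pm$ of the image of $U^\pm$.
\end{localnotation*}

\begin{step}\label{st:connected}
$H_+$ and $H_-$ are connected.
\end{step}
\begin{proofclaim}
They are conjugate, so we deal with $H_+$. The map $U \to H_+/H_+^\circ$ is onto and $T$-equivariant. A subgroup of finite index in $T$ acts trivially on the finite group $H_+/H_+^\circ$. This subgroup is infinite, so it contains some $t$ such that $t^a \neq 1$ whenever $U_a \neq U_{a+1}$.

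The map $u \mapsto u^{-1}(t * u)$ induces multiplication by $t^a - 1$ on $U_a/U_{a+1}$. By induction along the central series, it maps $U$ onto $U$. All its values are trivial in $H_+/H_+^\circ$, so this group is trivial.
\end{proofclaim}

\begin{step}
$A$ is finite-dimensional.
\end{step}
\begin{proofclaim}
Let $E \leq A$ be the sum of all the subspaces $gA_+g^{-1}$, for $g \in G$. It contains $A_+$ and $A_-$, so it generates the algebra $A$. By Fact \ref{f:structure}(3),
\[E \leq \sum_w A_+ \cdot wA_+w^{-1} \cdot A_+,\]
with finitely many distinct terms. So $E$ is finite-dimensional.

For $e \in E$, the map $h \mapsto heh^{-1}$ is a morphism from $H_\pm$ to the finite-dimensional space $A_\pm E A_\pm$. It sends a dense subgroup into $E$, hence all of $H_\pm$. So the group $H = \langle H_+, H_- \rangle \leq A^\times$ normalises $E$. We obtain a homomorphism $c \colon H \to \GL(E)$, whose restrictions to $H_+$ and $H_-$ are morphisms of algebraic groups.

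By Claim \ref{st:connected}, $c(H)$ is generated by two closed connected subgroups. Hence $c(H) = (c(H_+)\,c(H_-))^m$ for some integer $m$ \cite[Proposition 2.2]{Borel}. The kernel of $c$ centralises $E$, and therefore $A$. By Fact \ref{f:rings}(1) it consists of scalars. Thus
\[H \subseteq \Omega^\times (H_+H_-)^m.\]
Since $H$ contains the image of $G$, the algebra $A$ is spanned by $(A_+A_-)^m$.
\end{proofclaim}

The simple $A$-module $V$ is therefore finite-dimensional. \emph{End of the proof of Proposition \ref{p:fg}.}
\end{proof}

\subsection{From Length to Dimension}

The dimension found above depends \emph{a priori} on $\K$. We now bound it by $N(n)$. The field $\K$ is again any infinite field.

\begin{proposition}\label{p:bound}
Let $L = \bigotimes_i L_i^{\sigma_i}$ be a twisted tensor product, and let $\mu_i$ be the highest weight of $L_i$.
\begin{enumerate}
\item $L$ is simple and of finite length. Its isomorphism class determines the pairs $(\sigma_i, L_i)$.
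\item If $L$ has length at most $n$, then $\sum_i \langle \mu_i, \alpha^\vee \rangle \leq n - 1$ for every simple root $\alpha$, and $\dim L \leq N(n)$.
\end{enumerate}
\end{proposition}

Here the Dynkin diagrams of the groups $\bG^{\sigma_i}$ are identified with one another in any way compatible with Frobenius morphisms. Part (1) is classical; we recall the argument since we need it for part (2).

\begin{proof}
If $p > 0$, choose embeddings $\omega_1, \dots, \omega_s$, none of which is a Frobenius twist of another, such that each $\sigma_i$ equals some $\omega_c^{p^e}$ with $e \geq 0$. If $p = 0$, take the $\sigma_i$ themselves. By Steinberg's theorem, $L = \bigotimes_c \Pi_c^{\omega_c}$, where $\Pi_c$ is an irreducible rational representation of $\bG^{\omega_c}$. If $p > 0$, the $\mu_i$ are the non-zero $p$-adic digits of the highest weights of the $\Pi_c$.

The group $\{(\omega_1(t), \dots, \omega_s(t)) : t \in \K\}$ is Zariski-dense in $\Omega^s$. Otherwise a non-zero additive polynomial would vanish on it, and this would be a linear relation between distinct embeddings of $\K$. As $\bU^\pm$ is an affine space, $U^\pm$ is dense in $\prod_c (\bU^\pm)^{\omega_c}(\Omega)$. Hence $G$ is dense in $\prod_c \bG^{\omega_c}(\Omega)$, and $L$ is simple. It has finite length by Kolchin's theorem. Any two twisted tensor products can be written with the same $\omega_c$, some $\Pi_c$ being trivial, so density also gives uniqueness. This proves (1).

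Suppose that $L$ has length at most $n$. By density, the same holds for the action of $\prod_c (\bU^+)^{\omega_c}(\Omega)$. Fix a simple root $\alpha$. The unipotent radical of a proper standard parabolic subgroup contains the root groups of the highest root and of the highest short root, so it contains a conjugate of the root group $X_\alpha$. Therefore the product of the root groups $X_\alpha \leq \bG^{\omega_c}(\Omega)$, which is a copy of $\Omega^s$, also acts with length at most $n$.

Let $v$ be a highest weight vector of $\Pi_c$, and $m_c$ the value of its weight on $\alpha^\vee$. Let $w_\alpha$ represent the reflection in $\alpha$. A computation in $\SL_2$ shows that the component of $x_\alpha(t)\, w_\alpha v$ along $v$ is a non-zero constant times $t^{m_c}$. So
\[f(t_1, \dots, t_s) = \prod_c t_c^{m_c}\]
is a matrix coefficient of our copy of $\Omega^s$. It is therefore killed by any product of $n$ difference operators.

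Let $b = \sum_i \langle \mu_i, \alpha^\vee \rangle$. Then $f = \varphi_1 \cdots \varphi_b$, where the $\varphi_j$ are additive monomials. If $p = 0$ they are among the $t_c$. If $p > 0$ they are among the $t_c^{p^e}$, and each occurs fewer than $p$ times. The $b$-fold difference of $f$ in the directions $y_1, \dots, y_b \in \Omega^s$ is
\[\sum_{\pi \in S_b} \varphi_1(y_{\pi(1)}) \cdots \varphi_b(y_{\pi(b)}).\]
This is a non-zero polynomial in the $y_j$, since its coefficients are products of factorials of the multiplicities. Hence $b \leq n - 1$.

Finally, $L_i$ is a subquotient of a tensor product of $\sum_\alpha \langle \mu_i, \alpha^\vee \rangle$ irreducible fundamental representations, each of dimension at most $d$. Summing over $i$ and $\alpha$ gives $\dim L \leq d^{\,\ell(n-1)}$.
\end{proof}

\begin{remark*}
For $\SL_2$ one has $N(n) = 2^{n-1}$. This is attained by a product of $n - 1$ distinct twists of $\Nat$, whenever $\K$ has that many embeddings into $\Omega$.
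\end{remark*}

\subsection{From Small Fields to All Fields}

\begin{theorem}\label{t:identity}
Let $k$ be a field, $V$ a $k[G]$-module of length at most $n$, and $A$ the image of $k[G]$ in $\End V$. Then the values of $s_{2N}$ on $A$ generate a nil ideal of $A$.

If $V$ is simple, then $A$ is a central simple algebra of degree at most $N$ over a field $F$, and $V$ is finite-dimensional over $F$.
\end{theorem}
\begin{proof}
By the Observation we may assume that $k$ has characteristic $p$. We begin with the first statement.

We may assume that $\K$ is not algebraic over a finite field. Indeed, let $\K^*$ and $V^*$ be ultrapowers for a non-principal ultrafilter on $\mathbb{N}$. The field $\K^*$ is uncountable. Since $\K$ is existentially closed in $\K^*$, our parabolic subgroups remain minimal over $\K^*$. The group $\langle \bU^+(\K^*), \bU^-(\K^*) \rangle$ acts on $V^*$ with length at most $n$, and the image of its group algebra over $k$ contains $A$ as a subring. So the statement for $V^*$ implies the statement for $V$.

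Enlarging $\Omega$, we may also assume that $k \leq \Omega$ and $|\Omega| > |\K|$. Let $\K_0$ range over the infinite, finitely generated subfields of $\K$ over which $\bG$, $\bS$ and $\bU^\pm$ are defined and $\bS$ is split. They form a directed family with union $\K$. Let $G_0 = \langle \bU^+(\K_0), \bU^-(\K_0) \rangle$, and let $A_0$ be the image of $\Omega[G_0]$ in $\Omega \otimes_k A$. Then $\Omega \otimes_k A$ is the directed union of the rings $A_0$.

A simple $A_0$-module is a simple $\Omega[G_0]$-module of length at most $n$. It is finite-dimensional by Proposition \ref{p:fg}, hence a twisted tensor product by the theorem of Steinberg and Borel--Tits. By Proposition \ref{p:bound} its dimension is at most $N$. By Fact \ref{f:rings}(2), the values of $s_{2N}$ on $A_0$ therefore lie in the Jacobson radical of $A_0$, which is nil by Fact \ref{f:rings}(1).

An element of the ideal of $A$ generated by the values of $s_{2N}$ involves only finitely many elements of $G$. So it lies in the Jacobson radical of some $A_0$, and it is nilpotent.

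If $V$ is simple, then $A$ is primitive and has no non-zero nil ideal. So $A$ satisfies $s_{2N} = 0$, and Fact \ref{f:rings}(3) applies.
\end{proof}

\begin{remark*}
Take $k = \Omega$ and $V$ simple. Then $F = \Omega$ by Fact \ref{f:rings}(1). So the simple $\Omega[G]$-modules of finite length are exactly the twisted tensor products.
\end{remark*}

\section{Twisted Limbs}\label{S:limbs}

We return to modules with no given scalars. What remains is to decide which twisted tensor products come from a simple $\Z[G]$-module.

\subsection{The Classification}

\begin{notation*}
Let $L = \bigotimes_i L_i^{\sigma_i}$ be a twisted tensor product with $r \geq 1$. Let $C$ be the subring of $\Omega$ generated by the $\sigma_i(\K)$. Let $\K'$ be a finite extension of $\K$ which splits $\bG$. Extend each $\sigma_i$ to $\K'$, and let $C'$ be the subring generated by the $\sigma_i(\K')$.
\end{notation*}

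The ring $C'$ is integral over $C$, so one is a field if and only if the other is. Irreducible representations of a split group are defined over the base field. Hence $G$ acts on $L$, in a suitable basis, by matrices with entries in $C'$.

\begin{theorem}\label{t:classification}
Let $V$ be a non-trivial simple $\Z[G]$-module of finite length, and $F$ the centre of $\End_G V$. Then $V$ is finite-dimensional over $F$, and $F$ embeds into $\Omega$. For any such embedding, $\Omega \otimes_F V$ is a direct sum of copies of one twisted tensor product $L$.

The map $V \mapsto L$ is a bijection between:
\begin{itemize}
\item isomorphism classes of non-trivial simple $\Z[G]$-modules of finite length;
\item $\Aut(\Omega)$-orbits of isomorphism classes of twisted tensor products with $r \geq 1$, such that the subring of $\Omega$ generated by $\sigma_1(\K), \dots, \sigma_r(\K)$ is a field.
\end{itemize}
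\end{theorem}

\setcounter{step}{0}
\begin{proof}
We know that $V$ is a $\K_1$-vector space. By Theorem \ref{t:identity}, the image $A$ of $\K_1[G]$ in $\End V$ is a central simple algebra. Its centre is also that of $\End_A V$, namely $F$, and $V$ is finite-dimensional over $F$.

The field $F$ has characteristic $p$, and $|F| \leq |\K| < |\Omega|$. So $F$ embeds into $\Omega$, and any two embeddings are conjugate under $\Aut(\Omega)$. Fix one. Then $\Omega \otimes_F A$ is a matrix algebra, and $\Omega \otimes_F V$ is a sum of copies of its simple module $L$. By the theorem of Steinberg and Borel--Tits, $L$ is a twisted tensor product. It is non-trivial, and its $\Aut(\Omega)$-orbit depends only on $V$.

\begin{step}
The orbit of $L$ determines $V$.
\end{step}
\begin{proofclaim}
The modules $V$, $L$, and the $\Aut(\Omega)$-conjugates of $L$ all have the same annihilator in $\K_1[G]$. The quotient by this annihilator is the simple Artinian ring $A$, whose only simple module is $V$.
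\end{proofclaim}

\begin{step}
If $L$ comes from a simple module $V$, then $C$ is a field.
\end{step}
\begin{proofclaim}
An automorphism of $\Omega$ over $F$ preserves the isomorphism class of $L$. By Proposition \ref{p:bound}(1) it permutes the $\sigma_i$. So each $\sigma_i(x)$ has a finite orbit under $\Aut(\Omega/F)$, and is algebraic over $F$. All elements of $C'$ are therefore algebraic over $F$.

On the other hand, $A$ acts on $L$ by matrices with entries in $C'$, and $F \leq A$ acts by scalars. So $F \leq C'$. A domain which is algebraic over a subfield is a field. Hence $C'$ is a field, and so is $C$.
\end{proofclaim}

\begin{step}
Let $L$ be a twisted tensor product with $r \geq 1$ for which $C$ is a field. Then $L$ comes from a simple module.
\end{step}
\begin{proofclaim}
By Lemma \ref{l:top}, $T$ acts on $C_L(U)$ by a character $\chi$. Choose Borel subgroups of the $\bG^{\sigma_i}$ containing $\bS^{\sigma_i}(\bU^+)^{\sigma_i}$. Evaluating $\chi$ on the product of the highest weight vectors gives
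\[\chi(t) = \prod_i \sigma_i(t)^{a_i}, \qquad a_i = \langle \mu_i, \lambda \rangle.\]
The $a_i$ are positive, since $\mu_i$ and $\lambda$ are non-zero and dominant in an irreducible root system.

Let $F_0 \leq C$ be the additive group generated by $\chi(T)$. It is a ring. It contains $\K_1$: if $p = 0$, it contains $\chi(1/q) = q^{-\sum a_i}$ for every prime $q$. By Lemma \ref{l:integral}, the field $C$ is integral over $F_0$. So $F_0$ is a field, and $C'$ is algebraic over it.

Let $B$ be the $F_0$-span of the image of $G$ in $\End_\Omega L$. Its $\Omega$-span is $\End_\Omega L$, so $B$ is a prime ring with a polynomial identity, and its centre consists of scalars. This centre is a ring between $F_0$ and $C'$, hence a field. By Fact \ref{f:rings}(4), $B$ is central simple. So $L$ contains a simple $B$-submodule $V$.

We show that $V$ is simple over $\Z[G]$. A non-zero $\Z[G]$-submodule of $V$ has finite length, so it contains some $v \neq 0$ in $C_L(U)$. For $g \in G$ and $t \in T$ one has $\chi(t)\, g v = g \lambda(t) v$. So $\Z[G] v$ is stable under $F_0$. It is thus a $B$-submodule, and equals $V$.

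Finally, $V$ spans $L$ over $\Omega$, so $V$ and $L$ have the same annihilator in $\K_1[G]$. The corresponding quotient $A$ acts faithfully on $L$, and its centre $F$ acts by scalars. For the resulting embedding $F \to \Omega$, the simple module of $\Omega \otimes_F A$ is $L$.
\end{proofclaim}

The three claims prove the theorem.
\end{proof}

\subsection{Split Groups}

A $\K$-vector space structure on $V$ for which $G$ is linear is the same thing as an embedding of $\K$ into $\End_G V$. For split groups we can compute this ring.

\begin{corollary}\label{c:split}
Suppose that $\bG$ is split, and let $V$, $F \leq \Omega$ and $L$ be as in Theorem \ref{t:classification}. Then $\End_G V = F$ and $\Omega \otimes_F V \simeq L$. The field $F$ is additively generated by the elements $\prod_i \sigma_i(\mu_i(s))$, for $s \in \bS(\K)$. The module $V$ has a compatible $\K$-vector space structure if and only if $\K$ embeds into $F$.

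If $G = \SL_2(\K)$, then
\[\Omega \otimes_F V \simeq \bigotimes_{i=1}^r (\Sym^{m_i} \Nat)^{\sigma_i},\]
where $m_i \geq 1$, and $m_i < p$ if $p > 0$. The length of $V$ is $1 + \sum_i m_i$. If $r = 1$, then $V \simeq \Sym^{m_1} \Nat \SL_2(\K)$.
\end{corollary}
\begin{proof}
Here $M = \bS(\K)$ is commutative. By Lemma \ref{l:top}, the image $F'$ of $\Z[M]$ in $\End C_V(U)$ is a field, over which $C_V(U)$ is a line. The division ring $\End_G V$ acts on this line and commutes with $F'$, so it embeds into $F'$. It is therefore commutative and equals $F$, whence $\Omega \otimes_F V \simeq L$.

By the density used in Proposition \ref{p:bound}, $C_L(U)$ is the highest weight line. So $C_V(U)$ is a line over $F$, and $F' = F$. This gives the description of $F$.

Now let $G = \SL_2(\K)$. The length of $V$ is that of $L$. It is at least $1 + \sum_i m_i$ by Proposition \ref{p:bound}(2), and the tensor product of the obvious flags shows that it is no more.

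If $r = 1$, then $F$ is generated by the $\sigma_1(t)^{m_1}$. Taking $m_1$-fold differences, and using that $m_1!$ is invertible in $\K$, we find $F = \sigma_1(\K)$. So $V$ and $\Sym^{m_1}\Nat \SL_2(\K)$ are two $F$-forms of $L$, and they are isomorphic.
\end{proof}

\begin{remark*}
In length $2$ this recovers the theorem of Timmesfeld and Smith for infinite fields. For $\K = \Q$ there is only one embedding, so the non-trivial simple modules of finite length are the symmetric powers of $\Nat$. This answers the question of \cite{Sym} on $\SL_2(\Q)$ for simple modules.

In length $3$ there are two cases: the adjoint module when $p \neq 2$, and the forms of $\Nat^\sigma \otimes \Nat^\tau$ with $\sigma \neq \tau$. The assumption $C_V(u) = C_V(U)$ in the cubic corollary of \cite{Sym} serves exactly to exclude the second case, and for infinite $\K$ quadratic closure is not needed. The second case need not be $\K$-linear. The familiar action of $\SL_2(\mathbb{C})$ on Hermitian $2 \times 2$ matrices is an instance, with $F = \mathbb{R}$.
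\end{remark*}

\subsection{Division Rings}

In positive characteristic, finite length is automatic for matrices over a division ring. So Theorem \ref{t:identity} applies to them, although no Zariski topology is available there.

\begin{corollary}\label{c:skew}
Let $\Delta$ be a division ring and $\rho \colon G \to \GL_m(\Delta)$ a non-trivial irreducible representation. Suppose that $p > 0$ and $\Delta$ has characteristic $p$, or else that $\Delta^m$ has finite length.

Then $\rho(G)$ lies in a subring $B$ of $M_m(\Delta)$ which is central simple over a field $F$. For any embedding $F \to \Omega$, the map $G \to \Omega \otimes_F B$ is a twisted tensor product.
\end{corollary}
\begin{proof}
Let $V = \Delta^m$. In the first case the elements of $U$ have $p$-power order, so they act unipotently. Commuting unipotent operators on a non-zero finite-dimensional $\Delta$-space have a common non-zero fixed vector. Going up a central series, so does $U$. By induction on the dimension, $V$ has length at most $m$. So in both cases $V$ has finite length, and $\Delta$ has characteristic $p$ by the Observation.

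Let $A$ be the $\K_1$-span of $\rho(G)$, and let $\fs$ be the nil ideal given by Theorem \ref{t:identity}. By Levitzki's theorem, a multiplicatively closed set of nilpotent matrices over a division ring is nilpotent \cite[Part II]{Kaplansky}. By irreducibility, every non-zero ideal $\mathfrak{a}$ of $A$ satisfies $\mathfrak{a} V = V$. Hence $\fs = 0$, and $A$ is a prime ring with a polynomial identity.

By irreducibility again, the non-zero central elements of $A$ are invertible in $M_m(\Delta)$. Adjoining their inverses gives a central simple algebra $B$, by Fact \ref{f:rings}(4). Its centre $F$ satisfies $|F| \leq |\K|$, so it embeds into $\Omega$. Then $\Omega \otimes_F B$ is a matrix algebra spanned by the image of $G$, and the theorem of Steinberg and Borel--Tits concludes the proof.
\end{proof}

\end{document}
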